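\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\inprod}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\smult}{\bullet}

\begin{document}

\title[A short proof for Hilbert spaces and linear contractions]{A short proof of the characterisation of\\ Hilbert spaces and linear contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The theorem of Heunen, Kornell, and van der Schaaf characterising the category of Hilbert spaces and linear contractions is derived directly from its axioms, without Sol\`er's Theorem or infinite-dimensional spectral theory. One of the axioms turns out to be redundant.
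\end{abstract}

\maketitle

\section{Introduction}

The processes of pure quantum theory, measurement outcomes included, are described by linear contractions between Hilbert spaces. Heunen, Kornell, and van der Schaaf~\cite{hks} proved that eleven axioms determine the category of these maps, up to the choice of real or complex scalars. The axioms contain no analysis, so any proof has to build the real numbers, metric completeness, and the operator norm out of categorical material. This article shows that little work is needed to do so.

The original proof goes through bounded linear maps. It inverts the nonzero scalars and applies the characterisation of Heunen and Kornell~\cite{hk} to the result. That characterisation in turn rests on orthomodular spaces and Sol\`er's Theorem~\cite{soler}. The contractions then have to be found again among the bounded maps, which takes an eigenvalue argument on an infinite direct sum, a theorem of Russo--Dye type, polar decomposition, and a further colimit for maps of norm one.

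The closest later work is by Di Meglio and Heunen~\cite{dh}, who treat finite-dimensional spaces and outline how to remove Sol\`er's Theorem from~\cite{hk,hks} in the case of contractions. They partially order the positive scalars and construct suprema of bounded increasing sequences. They show that addition preserves these suprema, by first showing that direct sums preserve the corresponding limits, and then identify the scalars by extending a theorem of DeMarr~\cite{demarr} to semifields. Related work on bounded maps includes~\cite{dimeglio,dh2,lacktobin,pasekavetterlein}.

We keep the scalar fractions of~\cite{hks} and the order of~\cite{dh}, and replace the rest by two ideas. The first is to use a fixed point in place of a limit. Every nonempty chain of positive scalars has an infimum, so the monotone map
\[
  s \mapsto \frac{(1+p)s+p}{s+(1+p)}
\]
has a fixed point, and no continuity needs to be checked. That fixed point is a positive square root of $p$. It follows that the order is total, and then completeness for chains is Dedekind completeness.

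The second idea is that any inner product space $W$ freely generates an object, the colimit of its finite-dimensional subspaces. The dagger identifies the vectors of this object with the bounded functionals on $W$. Metric completeness, fullness, and essential surjectivity all follow from this one observation.

No result of the articles above is assumed. Beyond the basic calculus of monoidal categories and biproducts~\cite{heunenvicary}, we use Zorn's Lemma, the uniqueness of the Dedekind complete ordered field, and three textbook facts: positive semidefinite matrices have positive square roots, the dual of a normed space is complete, and a subspace of a Hilbert space with zero orthocomplement is dense. We never use the axiom that dagger monomorphisms are kernels. That axiom therefore follows from the others, which refutes the conjecture in~\cite[Section~2]{hks} that the axioms are independent.

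Section~\ref{sec:axioms} recalls the axioms, and Section~\ref{sec:basics} draws their first consequences. Section~\ref{sec:completion} inverts the nonzero scalars to obtain vector spaces. The two ideas above occupy Section~\ref{sec:scalars}, which identifies the scalars, and Section~\ref{sec:theorem}, which proves the theorem.

\section{The axioms}\label{sec:axioms}

The axioms concern a locally small category with a contravariant endofunctor $\dag$ and symmetric monoidal structures $(\otimes,I)$ and $(\oplus,0)$. We number them as in~\cite{hks}, and write composition as juxtaposition.

\begin{enumerate}[label=(\arabic*),ref=\arabic*]
  \item\label{ax:dagger}
  The equations $\id_H^\dag=\id_H$ and $t^{\dag\dag}=t$ always hold. A \emph{dagger monomorphism} is a morphism with $t^\dag t=\id$, and a \emph{dagger isomorphism} is an invertible one.

  \item\label{ax:rig}
  The dagger commutes with $\otimes$ and $\oplus$, whose associators, unitors, and symmetries are dagger isomorphisms. There are natural dagger isomorphisms
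  \begin{align*}
    H \otimes (K \oplus L) & \to (H \otimes K) \oplus (H \otimes L), \\
    (H \oplus K) \otimes L & \to (H \otimes L) \oplus (K \otimes L),
  \end{align*}
  the \emph{distributors}, subject to Laplaza's coherence conditions~\cite{laplaza}.

  \item\label{ax:affine}
  The object $0$ is initial. By the dagger it is a zero object, and there are natural \emph{injections} $\inl \colon H \simeq H \oplus 0 \to H \oplus K$ and $\inr \colon K \simeq 0 \oplus K \to H \oplus K$.

  \item\label{ax:epic}
  The pair $\inl,\inr$ is jointly epic.

  \item\label{ax:mixture}
  Some $s \colon I \to I \oplus I$ has both $\inl^\dag s$ and $\inr^\dag s$ nonzero.

  \item\label{ax:simple}
  A dagger monomorphism into $I$ is invertible if and only if it is nonzero.

  \item\label{ax:separator}
  For all $H$ and $K$, the morphisms $x \otimes y$ with $x \colon I \to H$ and $y \colon I \to K$ are jointly epic.

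  \item\label{ax:equalisers}
  Every parallel pair has a \emph{dagger equaliser}, meaning a dagger monic equaliser.

  \item\label{ax:kernels}
  Every dagger monomorphism is a kernel.

  \item\label{ax:positive}
  For monomorphisms $r$ and $s$ with a common codomain, $rr^\dag=ss^\dag$ holds exactly when $r=st$ for an isomorphism $t$.

  \item\label{ax:colimits}
  All directed colimits exist.
\end{enumerate}
\setcounter{equation}{11}

Write $\cat{Con}_\RR$ and $\cat{Con}_\CC$ for the categories of real and complex Hilbert spaces and linear maps of norm at most $1$, with the usual adjoints, tensor products, and direct sums. They satisfy the axioms~\cite[Section~3]{hks}, and the theorem says that they are the only models. For the rest of the article, fix a category $\cat{D}$ satisfying all of the axioms except possibly~\eqref{ax:kernels}.

\section{The basic lemmas}\label{sec:basics}

The material of this section is adapted from~\cite{hks}. The definition of the injections gives $\inl^\dag \inl=\id$, $\inr^\dag \inr=\id$, and $\inr^\dag \inl=0$. The second distributor $\delta$ satisfies
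\begin{equation}\label{eq:distributor}
  \delta (\inl \otimes \id)=\inl, \qquad \delta (\inr \otimes \id)=\inr,
\end{equation}
and similarly for the first. Indeed, naturality reduces each equation to the case where the other summand is $0$, which is one of Laplaza's conditions.

The \emph{scalars} $I \to I$ form a commutative monoid with unit $1=\id_I$, and $1 \neq 0$ by~\eqref{ax:simple}. They act on morphisms: $z \smult f$ is $z \otimes f$ conjugated by unitors. The usual rules are $z \smult (gf)=(z \smult g)f=g(z \smult f)$, $(w \smult f) \otimes (z \smult g)=wz \smult (f \otimes g)$, $(z \smult f)^\dag=z^\dag \smult f^\dag$, and $z \smult x=xz$ for $x \colon I \to H$; see~\cite[Chapter~2]{heunenvicary}. Taking $K=I$ in~\eqref{ax:separator} shows that $I$ is a \emph{separator}: if $fx=gx$ for all $x \colon I \to H$, then $f=g$.

\begin{lemma}\label{lem:cancel}
  If $z \neq 0$ and $z \smult f=z \smult g$, then $f=g$. In particular, products of nonzero scalars are nonzero.
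\end{lemma}
\begin{proof}
  For each $x \colon I \to H$ we have $fxz=gxz$, so $z$ factors through the dagger equaliser of $fx$ and $gx$. That equaliser is thus nonzero, and so invertible by~\eqref{ax:simple}. Hence $fx=gx$.
\end{proof}

\begin{lemma}\label{lem:pairing}
  For $f \colon H \to K$ and $g \colon H \to L$, there are a nonzero scalar $c$ and a morphism $h \colon H \to K \oplus L$ with $\inl^\dag h=c \smult f$ and $\inr^\dag h=c \smult g$.
\end{lemma}
\begin{proof}
  Take $s$ as in~\eqref{ax:mixture}, and put $a=\inl^\dag s$ and $b=\inr^\dag s$. By~\eqref{eq:distributor}, the composite
  \[
    d \colon H \simeq I \otimes H \xrightarrow{s \otimes \id} (I \oplus I) \otimes H \simeq H \oplus H
  \]
  has $\inl^\dag d=a \smult \id$ and $\inr^\dag d=b \smult \id$. Set $h=((b \smult f) \oplus (a \smult g))\,d$ and $c=ab$.
\end{proof}

\section{The completion}\label{sec:completion}

To add morphisms, we pass to fractions as in~\cite[Section~5]{hks}.

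\begin{definition}
  The category $\cat{C}$ has the objects of $\cat{D}$. Its morphisms are fractions $f/z$ of a morphism $f$ and a nonzero scalar $z$ of $\cat{D}$, where $f/z=g/w$ when $w \smult f=z \smult g$. Its composition, tensor product, and dagger are
  \[
    (g/w)(f/z)=gf/wz, \quad (g/w) \otimes (f/z)=(g \otimes f)/wz, \quad (f/z)^\dag=f^\dag/z^\dag.
  \]
\end{definition}

Equality of fractions is transitive by Lemma~\ref{lem:cancel}, and the operations respect it by the rules for $\smult$. We regard $\cat{D}$ as a subcategory of $\cat{C}$ via $f \mapsto f/1$. Any two fractions have a common denominator, and $f/z=g/z$ only if $f=g$. Consequently, in $\cat{C}$ the object $0$ is still a zero object, $\otimes$ is still symmetric monoidal, and~\eqref{ax:separator} still holds. For the same reason, a dagger equaliser of $f$ and $g$ in $\cat{D}$ is an equaliser of $f/z$ and $g/z$ in $\cat{C}$. So $\cat{C}$ has dagger equalisers, and we always choose them in $\cat{D}$.

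The projections $\inl^\dag$ and $\inr^\dag$ make $K \oplus L$ a product in $\cat{C}$: the pairing of $f/z$ and $g/z$ is $h/cz$ in the notation of Lemma~\ref{lem:pairing}, and it is unique by~\eqref{ax:epic}. By the dagger, $K \oplus L$ is a biproduct. As in any category with dagger biproducts, the homsets of $\cat{C}$ are therefore commutative monoids, and composition and the dagger preserve sums.

Write $\FF=\cat{C}(I,I)$. This is a commutative semiring in which each nonzero $a/z$ has the inverse $z/a$. Write $V$ for the faithful functor $\cat{C}(I,-)$, call the elements of $V(H)$ \emph{vectors}, and put $\inprod{x}{y}=x^\dag y$. Vectors $x \in V(H)$ and $y \in V(K)$ give a vector $(x,y)=\inl\, x+\inr\, y$ of $H \oplus K$ and, suppressing $I \simeq I \otimes I$, a vector $x \otimes y$ of $H \otimes K$. They satisfy
\begin{equation}\label{eq:inner}
  \begin{split}
    \inprod{(x,y)}{(x',y')} &= \inprod{x}{x'}+\inprod{y}{y'}, \\
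    \inprod{x \otimes y}{x' \otimes y'} &= \inprod{x}{x'}\inprod{y}{y'}.
  \end{split}
\end{equation}

In~\cite{hk,lacktobin}, additive inverses come from axiom~\eqref{ax:kernels}. We find one instead among the entries of an orthogonal projection onto a plane.

\begin{lemma}\label{lem:field}
  The semiring $\FF$ is a field. Hence each $V(H)$ is a vector space over $\FF$, and each $V(f)$ is linear.
\end{lemma}
\begin{proof}
  Let $k$ be the dagger equaliser of the matrices $(1\;1\;0)$ and $(0\;0\;1)$, regarded as morphisms $I \oplus I \oplus I \to I$. Let $x$ be the vector $(1,0,0)$, and write $kk^\dag x=(a,b,c)$, so that $a+b=c$. Any vector $u$ that factors through $k$ has $kk^\dag u=u$, and so $\inprod{u}{kk^\dag x}=\inprod{u}{x}$. Taking $u=(1,0,1)$ and $u=(0,1,1)$ gives $a+c=1$ and $b+c=0$. Therefore
  \[
    1+3b=(a+b)+c+2b=2(b+c)=0. \qedhere
  \]
\end{proof}

The next lemma is the factorisation of~\cite{heunenjacobs}, with linearity in the place of~\eqref{ax:kernels}.

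\begin{lemma}\label{lem:factor}
  Every morphism $f$ of $\cat{C}$ equals $ke$ for a dagger monomorphism $k$ of $\cat{D}$ and an epimorphism $e$ of $\cat{C}$. Moreover $e=k^\dag f$ and $e^\dag e=f^\dag f$.
\end{lemma}
\begin{proof}
  Take dagger kernels $n=\ker(f^\dag)$ and $k=\ker(n^\dag)$. As $n^\dag f=0$, we have $f=ke$ for some $e$, and the last two equations follow. Suppose that a vector $x$ has $e^\dag x=0$. Then $f^\dag kx=0$, so $kx=ny$ for some $y$, and $x=k^\dag ny=0$. Thus the linear map $V(e^\dag)$ is injective. Since $V$ is faithful, $e^\dag$ is monic.
\end{proof}

Axiom~\eqref{ax:positive} enters only through the following statement, whose case of vectors is in~\cite[Section~4]{dh}.

\begin{proposition}\label{prop:compare}
  Morphisms $f \colon H \to K$ and $g \colon H \to L$ of $\cat{C}$ satisfy $f^\dag f=g^\dag g$ if and only if $g=sf$ and $f=tg$ for some $s$ and $t$ in $\cat{D}$. In particular, every dagger monomorphism of $\cat{C}$ lies in $\cat{D}$.
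\end{proposition}
\begin{proof}
  Neither condition changes when we clear a common denominator, or when we replace $f$ and $g$ by their epic parts from Lemma~\ref{lem:factor}. So we may assume that they are epimorphisms of $\cat{D}$. Then any $s$ and $t$ as in the statement are mutually inverse, and the claim is axiom~\eqref{ax:positive} for $f^\dag$ and $g^\dag$. For the last sentence, take $f=\id$.
\end{proof}

\section{The scalars}\label{sec:scalars}

This section shows that $\FF$ is $\RR$ or $\CC$. Let $P \subseteq \FF$ be the set of all $\inprod{x}{x}$, where $x$ ranges over the vectors of all objects. Its elements are self-adjoint, and it contains $a^\dag a$ for all $a \in \FF$. It is closed under sums and products by~\eqref{eq:inner}. It is also closed under inverses of nonzero elements: if $p=\inprod{x}{x}$, then $p^{-1}=\inprod{xp^{-1}}{xp^{-1}}$.

Following~\cite{dh}, order $P$ by
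\begin{equation}\label{eq:order}
  \inprod{x}{x} \preceq \inprod{y}{y} \iff x=ty \text{ for some $t$ in $\cat{D}$}.
\end{equation}
Proposition~\ref{prop:compare} says that this is independent of the choice of vectors and is a partial order. Its least element is $0$. If $x=ty$, then $(x,u)=(t \oplus \id)(y,u)$ and $x \otimes u=(t \otimes \id)(y \otimes u)$, so addition and multiplication on $P$ are monotone. In particular $p \preceq p+q$ for all $p,q \in P$. By antisymmetry, $p+q=0$ then forces $p=q=0$.

The idea of reading off bounds in $P$ from categorical limits and colimits is also from~\cite{dh}, where only sequential diagrams are available. Axiom~\eqref{ax:colimits} lets us apply it to all chains.

\begin{lemma}\label{lem:infima}
  Every nonempty chain $S \subseteq P$ has an infimum.
\end{lemma}
\begin{proof}
  For each $p \in S$, use Lemma~\ref{lem:factor} to choose an epic vector $x_p \colon I \to H_p$ with $\inprod{x_p}{x_p}=p$. For $p \succeq q$ there is $t_{pq}$ in $\cat{D}$ with $t_{pq}x_p=x_q$, and it is unique because $x_p$ is epic. These morphisms thus form a directed diagram in $\cat{D}$. Let $c_p \colon H_p \to H$ be its colimit. The vector $x=c_px_p$ does not depend on $p$, so $\inprod{x}{x}$ is a lower bound of $S$.

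  If $\inprod{y}{y}$ is another lower bound, then $y=d_px_p$ for morphisms $d_p$ of $\cat{D}$. These form a cocone, again because the $x_p$ are epic. The mediating morphism $d$ satisfies $dx=y$, so $\inprod{y}{y} \preceq \inprod{x}{x}$.
\end{proof}

Next we apply the standard fixed point argument for chain-complete partial orders; see for example~\cite{markowsky}.

\begin{lemma}\label{lem:roots}
  Every $p \in P$ equals $s^2$ for some $s \in P$.
\end{lemma}
\begin{proof}
  Put $c=1+p$ and $r=c^2-p=1+p+p^2$. Both lie in $P$, and $s+c \neq 0$ for $s \in P$. Define $\varphi \colon P \to P$ by
  \[
    \varphi(s)=\frac{cs+p}{s+c}.
  \]
  For $s,u \in P$ we have
  \[
    (cs+p)(u+c)=\big[csu+p(s+u+c)\big]+rs,
  \]
  where the term in square brackets lies in $P$ and is symmetric in $s$ and $u$. Hence $s \preceq u$ implies $(cs+p)(u+c) \preceq (cu+p)(s+c)$. Dividing by $(s+c)(u+c)$ shows that $\varphi$ is monotone.

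  Let $A=\{s \in P \mid \varphi(s) \preceq s\}$. It contains $c$, because $c^2+p \preceq c^2+p+r=2c^2$. It also contains the infimum $m$ of any nonempty chain in $A$, because $\varphi(m) \preceq \varphi(s) \preceq s$ for each $s$ in the chain. By Lemma~\ref{lem:infima} and Zorn's Lemma, $A$ has a minimal element $s$. Monotonicity gives $\varphi(s) \in A$, so $\varphi(s)=s$. This means $cs+p=s^2+cs$.
\end{proof}

\begin{proposition}\label{prop:scalars}
  The involutive field $\FF$ is isomorphic to $\RR$ with the trivial involution or to $\CC$ with conjugation, in a way that identifies $(P,\preceq)$ with $([0,\infty),\leq)$.
\end{proposition}
\begin{proof}
  Let $R$ be the subfield of self-adjoint elements. If $a \in R$, then $a^2=a^\dag a \in P$, so $a=\pm s$ for some $s \in P$ by Lemma~\ref{lem:roots}. Thus $P \cup -P=R$, and we saw that $P \cap -P=\{0\}$. So $R$ is a totally ordered field, with $a \leq b$ when $b-a \in P$.

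  On $P$, the relation $p \leq q$ implies $p \preceq p+(q-p)=q$. As $\leq$ is total and $\preceq$ is antisymmetric, the two orders coincide. Every nonempty subset of $P$ is therefore a chain, and has an infimum by Lemma~\ref{lem:infima}. By translation, $R$ is Dedekind complete, and so $R \simeq \RR$.

  If some $b \in \FF$ is not in $R$, put $j=b-b^\dag$ and $i=j/\sqrt{j^\dag j}$. Then $i^\dag=-i$ and $i^2=-1$. Each $a \in \FF$ equals $\frac{a+a^\dag}{2}+i\,\frac{a-a^\dag}{2i}$ with both fractions in $R$, so $\FF \simeq \CC$.
\end{proof}

\section{The theorem}\label{sec:theorem}

Identify $\FF$ with $\RR$ or $\CC$, and write $\|x\|=\inprod{x}{x}^{1/2}$. Then~\eqref{eq:order} says that $\|x\| \leq \|y\|$ if and only if $x=ty$ for some $t$ in $\cat{D}$. This has three consequences:
\begin{itemize}
  \item $V(H)$ is an inner product space, by the case $y=0$;
  \item its closed unit ball is $\cat{D}(I,H)$, by the case $y=1$;
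  \item $V(t)$ is a contraction for every $t$ in $\cat{D}$.
\end{itemize}
Also $\inprod{x}{ty}=\inprod{t^\dag x}{y}$, so $V(t^\dag)$ is the adjoint of $V(t)$.

We first lift contractions with finite-dimensional domain, using the isometric part of the Halmos dilation~\cite{halmos}.

\begin{lemma}\label{lem:finite}
  If $V(H)$ is finite-dimensional, then each linear contraction $T \colon V(H) \to V(K)$ equals $V(t)$ for a unique $t$ in $\cat{D}$.
\end{lemma}
\begin{proof}
  The Hermitian form $\inprod{x}{y}-\inprod{Tx}{Ty}$ is positive semidefinite, so it equals $\inprod{Sx}{Sy}$ for an operator $S$ on $V(H)$. Choose an orthonormal basis $e_1,\ldots,e_n$ of $V(H)$, and define a morphism of $\cat{C}$ by
  \[
    f=\sum_{i=1}^n (Te_i,Se_i)\,e_i^\dag \colon H \to K \oplus H.
  \]
  Then $fx=(Tx,Sx)$, so $\inprod{x}{f^\dag fy}=\inprod{x}{y}$ for all $x$ and $y$. Hence $f^\dag f=\id$, and $f$ lies in $\cat{D}$ by Proposition~\ref{prop:compare}. Take $t=\inl^\dag f$. It is unique because $V$ is faithful.
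\end{proof}

Colimits of finite sums of copies of $I$ are used in~\cite{hk} to produce orthonormal bases. We index such a colimit by subspaces, and use only its universal property.

\begin{lemma}\label{lem:free}
  For every inner product space $W$ over $\FF$, there are an object $L$ and a linear contraction $\eta \colon W \to V(L)$ such that:
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item each linear contraction $W \to V(K)$ is $V(t)\eta$ for a unique $t \colon L \to K$ in $\cat{D}$;
    \item $V(L)$ is a Hilbert space, and $\eta$ is an isometry with dense range.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For each finite-dimensional subspace $U \subseteq W$, let $H_U$ be the direct sum of $\dim U$ copies of $I$, and use~\eqref{eq:inner} to identify $V(H_U)$ unitarily with $U$. By Lemma~\ref{lem:finite}, the inclusions between these subspaces lift to a directed diagram in $\cat{D}$. By the same lemma, its cocones with vertex $K$ correspond to compatible families of linear contractions $U \to V(K)$, that is, to linear contractions $W \to V(K)$. Let $L$ be the colimit, and let $\eta$ correspond to the colimiting cocone. Then (a) is the universal property of $L$.

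  For (b), let $W^*$ be the Banach space of bounded linear functionals on $W$, and consider the conjugate-linear map
  \[
    \Phi \colon V(L) \to W^*, \qquad \Phi(y)=V(y^\dag)\eta=\inprod{y}{\eta(-)}.
  \]
  The closed unit ball of $V(L)$ is $\cat{D}(I,L)$. The dagger maps it bijectively to $\cat{D}(L,I)$, which (a) maps bijectively to the closed unit ball of $W^*$. So $\Phi$ restricts to a bijection between the closed unit balls. By scaling, $\Phi$ is an isometric bijection.

  Thus $V(L)$ is complete. The range of $\eta$ is dense, because its orthocomplement is the kernel of $\Phi$. Finally, for a unit vector $w \in W$, there is a unit vector $y$ with $\Phi(y)=\inprod{w}{-}$. Then $1=\inprod{y}{\eta w} \leq \|\eta w\| \leq 1$, so $\eta$ is an isometry.
\end{proof}

\begin{proposition}\label{prop:equivalence}
  The functor $V$ restricts to a full and faithful functor $\cat{D} \to \cat{Con}_\FF$ that preserves the dagger. Every Hilbert space over $\FF$ is unitarily isomorphic to one in its image.
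\end{proposition}
\begin{proof}
  Apply Lemma~\ref{lem:free} to $W=V(H)$. Part (a) gives $\varepsilon \colon L \to H$ in $\cat{D}$ with $V(\varepsilon)\eta=\id$. The continuous map $\eta V(\varepsilon)$ is the identity on the dense range of $\eta$, and hence everywhere. So $\eta$ is unitary, and $V(H)$ is a Hilbert space.

  Moreover $\eta=V(\varepsilon)^{-1}=V(\varepsilon^\dag)$. By (a), every linear contraction $V(H) \to V(K)$ therefore has the form $V(t\varepsilon^\dag)$ with $t$ in $\cat{D}$, which proves fullness. We already know that $V$ is faithful and preserves the dagger. Lastly, if $W$ is any Hilbert space, the range of $\eta \colon W \to V(L)$ is closed as well as dense, so $\eta$ is unitary.
\end{proof}

Only the monoidal structures remain. For $\otimes$ we argue as in~\cite{hk}.

\begin{theorem}\label{thm:main}
  Let $\cat{D}$ satisfy axioms~\eqref{ax:dagger}--\eqref{ax:equalisers}, \eqref{ax:positive}, and~\eqref{ax:colimits}. Then there is an equivalence from $\cat{D}$ to $\cat{Con}_\RR$ or $\cat{Con}_\CC$ that preserves the dagger, is strong symmetric monoidal for $\otimes$ and for $\oplus$ with unitary comparison maps, and preserves the distributors.
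\end{theorem}
\begin{proof}
  The equivalence is that of Proposition~\ref{prop:equivalence}. We have $V(I)=\FF$ and $V(0)=\{0\}$. The comparison maps are
  \begin{align*}
    V(H) \oplus V(K) &\to V(H \oplus K), & (x,y) &\mapsto \inl\, x+\inr\, y, \\
    V(H) \otimes V(K) &\to V(H \otimes K), & x \otimes y &\mapsto x \otimes y.
  \end{align*}
  The first is bijective because $H \oplus K$ is a product in $\cat{C}$, and is unitary by~\eqref{eq:inner}. For the second, the vector $x \otimes y$ is bilinear in $x$ and $y$, since up to unitors it equals both $(x \otimes \id)y$ and $(\id \otimes y)x$. By~\eqref{eq:inner}, it induces an isometry on the Hilbert space tensor product. A vector $u$ orthogonal to the range satisfies $u^\dag(x \otimes y)=0$ for all $x$ and $y$, so $u=0$ by~\eqref{ax:separator}. Hence this isometry is unitary too. Both maps are natural, because $(s \oplus t)(x,y)=(sx,ty)$ and $(s \otimes t)(x \otimes y)=sx \otimes ty$.

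  By linearity and continuity, the coherence diagrams can be checked on tuples and elementary tensors. Naturality and coherence in $\cat{C}$ show that the associator, symmetry, and unitors of $\otimes$ act by
  \[
    (x \otimes y) \otimes u \mapsto x \otimes (y \otimes u), \quad x \otimes y \mapsto y \otimes x, \quad 1 \otimes x \mapsto x, \quad x \otimes 1 \mapsto x.
  \]
  Naturality and coherence in $\cat{D}$ show that those of $\oplus$ commute with the injections, so they act by
  \[
    ((x,y),u) \mapsto (x,(y,u)), \quad (x,y) \mapsto (y,x), \quad (0,x) \mapsto x, \quad (x,0) \mapsto x.
  \]
  By~\eqref{eq:distributor}, the distributors act by
  \[
    x \otimes (y,u) \mapsto (x \otimes y,x \otimes u), \quad (x,y) \otimes u \mapsto (x \otimes u,y \otimes u).
  \]
  These are the formulas that define the corresponding maps of $\cat{Con}_\FF$.
\end{proof}

This contains the main theorem of~\cite{hks}, and it shows that axiom~\eqref{ax:kernels} follows from the other ten. Indeed, if $k$ is a dagger monomorphism of $\cat{D}$, then the isometry $V(k)$ is a kernel of the projection $\id-V(k)V(k)^\dag$ in $\cat{Con}_\FF$. That projection is $V(t)$ for some $t$ in $\cat{D}$, and $k$ is a kernel of $t$ because equivalences reflect kernels.

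\end{document}
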